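# On the classical W algebras of the $x\leftrightarrow t$ interchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all coprime $N$ and $l$, we determine the second Hamiltonian structure of the sl($N$) KdV hierarchy with the time $t_l$ taken as space variable. It is the tensor product of $W_N^{(l)}$ with $\frac12(r-1)(l-r-1)$ free $\beta\gamma$ pairs, where $r$ is the remainder of $N$ modulo $l$. The conjectured identification with $W_N^{(l)}$ therefore holds exactly when $N\equiv\pm1 \pmod l$. In the range $l<N$ it first fails for $W_7^{(5)}$. If $N$ and $l$ have a common factor, no finite set of polynomial fields describes the interchanged system. These results extend to every Drinfeld–Sokolov hierarchy. We also show that the "deformed W algebras" of the generalized KdV hierarchies of type I, with their central fields set to zero, are ordinary W algebras tensored with free fields.

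## 1. Introduction

The flows of an integrable hierarchy commute, so one may try to use any of its times as the space variable [1]. The solutions stay the same, but the independent fields and their Poisson brackets change. For the sl($N$) KdV hierarchy,
$$\partial_{t_l}L=[(L^{l/N})_+,L],\qquad L=\partial_x^N+u_2\partial_x^{N-2}+\dots+u_N, \tag{1.1}$$
the second Hamiltonian structure relative to $x$ is the classical $W_N$ algebra. Mathieu and Oevel [2] found that for $N=3$ the structure relative to $t_2$ is the algebra $W_3^{(2)}$ of Polyakov and Bershadsky [3]. They conjectured that $t_l$ leads to $W_N^{(l)}$ in general. Depireux and Mathieu [4] verified this for $(N,l)=(4,3)$, and noticed that constraints appear when $N$ and $l$ are not coprime.

We write $W(\mathfrak g,f)$ for the classical W algebra of the sl(2) embedding with nilpotent element $f$ [5]. By $W_N^{(l)}$ we mean $W(\mathrm{sl}(N),f)$, where $f$ has ones on the $l$-th upper diagonal and zeros elsewhere. This agrees with the examples in [4]. Bershadsky's original constraints give in general a further reduction of this algebra [6].

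Most later work has used the generalized Drinfeld–Sokolov hierarchies of [7], which include the fractional KdV hierarchies [8]; see also [9–11]. The closest results are those of Fernández-Pousa, Gallas, Miramontes and Sánchez Guillén [12–14]. They expressed the second bracket as a W algebra bracket plus an explicit deformation term. They recovered the undeformed algebra for $l=2$, $l=3$ and $l=N-1$, and found a current subalgebra in certain cases with $f=0$. Two questions are left open in [14]: whether the deformation produces new extended conformal algebras, and whether there is always an energy-momentum tensor. We answer both, and settle the conjecture.

We first make the prescription of [2,4] precise. Let $M$ be the algebra of polynomials in the modified KdV fields $p$ and their $x$-derivatives. The Miura map embeds in it the corresponding algebra $V$ of the KdV fields. Put $t=t_l$. One looks for fields $y$ which, together with their $t$-derivatives, freely generate $M$. One then looks for a Hamiltonian differential operator $\tilde\Theta$ in $\partial_t$, with coefficients in $M$, such that
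$$y_x=\tilde\Theta\,\frac{\delta\tilde H}{\delta y},\qquad \tilde H=\int\tilde h\,dt,\qquad \partial_x\tilde h=\partial_t\,\tfrac12(p|p). \tag{1.2}$$
The second Hamiltonian structure of the interchanged hierarchy is $\tilde P_2=\tilde D\tilde\Theta\tilde D^\dagger$, where $\tilde D$ is the Fréchet derivative of the Miura map. In other words, it is the restriction to $V$ of the bracket defined by $\tilde\Theta$.

A $\beta\gamma$ pair consists of two fields whose only nonzero bracket is $\{\beta(t),\gamma(t')\}=\delta(t-t')$.

**Theorem 1.** *Let $N,l\ge2$ be coprime, and write $N=ml+r$ with $0<r<l$. The fields $y$ exist, exactly one Hamiltonian operator $\tilde\Theta$ satisfies (1.2), and $V$ is closed under its bracket. An invertible differential polynomial change of fields gives*
$$V\;\cong\;W_N^{(l)}\otimes(\beta\gamma)^{\otimes d},\qquad 2d=(r-1)(l-r-1). \tag{1.3}$$
*The $2d$ free fields have spins $(i+j)/l$, with $0<i<r$ and $0<j<l-r$.*

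*If $N$ and $l$ are not coprime, neither $M$ nor $V$ is generated by finitely many fields and their $t$-derivatives.*

We prove this for an arbitrary affine Lie algebra. After an example, Section 3 constructs $\tilde\Theta$ and proves its uniqueness. Section 4 identifies $V$ with a Hamiltonian reduction and computes that reduction. The main step is a nonlinear choice of gauge in which the deformation vanishes. Section 5 treats the spin content, the energy-momentum tensor and the non-coprime case.

## 2. An example: the KdV hierarchy

For $u_t=u_{xxx}+6uu_x$, the new independent fields are $u$, $v=u_x$ and $w=u_{xx}$. Their Hamiltonian operator is [1,4,7]
$$\tilde P_2=\begin{pmatrix}0&2u&\partial_t+2v\\-2u&-\partial_t&2w+12u^2\\ \partial_t-2v&-2w-12u^2&-8u\partial_t-4u_t\end{pmatrix}, \tag{2.1}$$
where the last entry is written in the form required by antisymmetry. Replacing $w$ by $\tilde w=w+2u^2$ gives
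$$\begin{pmatrix}0&2u&\partial_t+2v\\-2u&-\partial_t&2\tilde w\\ \partial_t-2v&-2\tilde w&0\end{pmatrix}. \tag{2.2}$$
This is the sl(2) current algebra $W(\mathrm{sl}(2),0)$, as (1.3) predicts for $(N,l)=(2,3)$. It has no generator of spin 2, but it has a Sugawara tensor. We therefore do not impose the restriction $l<N$ of [4].

For the next flow, $l=5$, there are five fields, with spins $\frac25,\frac35,\frac45,1,\frac65$. This is too many for a reduction of the sl(2) currents. According to Theorem 1, $u$ and $u_x$ now form a $\beta\gamma$ pair, up to normalization. The other three fields can be redefined into currents commuting with this pair.

## 3. The modified hierarchy under $x\leftrightarrow t$ interchange

### 3.1. Generalities on the Drinfeld–Sokolov hierarchies

We recall the following facts from [15,16]. Let $\hat{\mathfrak g}$ be an affine Lie algebra, twisted or not, realized as a loop algebra and completed in negative principal degrees. Subscripts denote principal degrees. The invariant form $(\cdot|\cdot)$ pairs $\hat{\mathfrak g}_j$ with $\hat{\mathfrak g}_{-j}$. Put $\mathfrak h=\hat{\mathfrak g}_0$, $n=\dim\mathfrak h$, and let $\Lambda=e_0+\dots+e_n$ be the sum of the Chevalley generators of degree 1.

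The centralizer $\mathfrak s$ of $\Lambda$ is abelian and graded, with $\mathfrak s_0=0$. One has $\hat{\mathfrak g}=\mathfrak s\oplus\mathfrak s^\perp$, and $\operatorname{ad}\Lambda:\mathfrak s^\perp_j\to\mathfrak s^\perp_{j+1}$ is bijective. Hence $\dim\mathfrak s_j^\perp=n$. When the loop parameter is set to 1, the homogeneous elements of $\mathfrak s$ lie in a Cartan subalgebra.

Let $M$ be generated by the components of $p\in\mathfrak h$ and their $x$-derivatives. There are unique $U=\sum_{k\ge1}U_{-k}\in\mathfrak s^\perp_{<0}$ and $H\in\mathfrak s_{<0}$, with entries in $M$, such that
$$\partial_x+\Lambda+p=e^{\operatorname{ad}U}(\partial_x+\Lambda+H). \tag{3.1}$$
Without the condition $U\in\mathfrak s^\perp$, the element $e^U$ is unique up to a right factor in $\exp\mathfrak s_{<0}$. The same statements hold for any potential of non-positive degree.

For $a\in\mathfrak s_{>0}$ put $R^a=e^{\operatorname{ad}U}a$. The commuting flows $\partial_a$ are defined by $[\partial_x+\Lambda+p,\partial_a+R^a_{\ge0}]=0$, that is, by $\partial_ap=\partial_xR^a_0$. They satisfy $\partial_\Lambda=\partial_x$ and
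$$\partial_a+R^a_{\ge0}=e^{\operatorname{ad}U}(\partial_a+a+K^a),\qquad K^a\in\mathfrak s_{<0},\qquad \partial_xK^a=\partial_aH. \tag{3.2}$$
In particular,
$$\partial_aR^b=[R^b,R^a_{\ge0}]. \tag{3.3}$$

Deleting one vertex of the Dynkin diagram gives a semisimple subalgebra $\mathfrak g$ with $\mathfrak g_0=\mathfrak h$. Let $\mu_1,\dots,\mu_n$ be its exponents and $\pi:\hat{\mathfrak g}\to\mathfrak g$ the orthogonal projection. Put $\mathfrak n=\mathfrak g_{<0}$ and $\mathfrak b=\mathfrak g_{\le0}$. Then $\mathfrak n\oplus\hat{\mathfrak g}_{\ge0}$ is a subalgebra. Also $\mathfrak b=[\Lambda,\mathfrak n]\oplus\mathfrak c$, where $\mathfrak c$ is spanned by the lowest weight vectors of the principal sl(2) of $\mathfrak g$. There are unique $g\in\exp\mathfrak n$ and $u\in\mathfrak c$, with entries in $M$, such that
$$g^{-1}(\partial_x+\Lambda+p)g=\partial_x+\Lambda+u. \tag{3.4}$$
This is the Miura map. The components $u_i$ and their $x$-derivatives freely generate $V$.

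Fix $0\ne\Lambda_l\in\mathfrak s_l$ with $l\ge2$. We denote its flow by $\partial_t$, and write $R$ and $K$ for $R^{\Lambda_l}$ and $K^{\Lambda_l}$. We call $\Lambda_l$ *regular* if its centralizer is $\mathfrak s$. For an untwisted algebra, this holds exactly when $l$ is coprime to the Coxeter number [17].

The hierarchy (1.1) corresponds to $\mathfrak g=\mathrm{sl}(N)$, $\Lambda=\sum_iE_{i,i+1}+zE_{N1}$ and $\Lambda_l=\Lambda^l$, up to the signs of the times.

### 3.2. Two lemmas on weights

Give $p$ and $\partial_x$ weight 1. Then $\partial_t$ has weight $l$, $U_{-k}$ has weight $k$, and $u_i$ has weight $\mu_i+1$. The *spin* of a field is its weight divided by $l$. A *weighted space* is an affine space with coordinates of positive weights. We denote its origin by $o$.

**Lemma 1.** *Consider two polynomial algebras whose generators have positive weights, with finitely many in each weight. A weight-preserving homomorphism between them is an isomorphism if it is bijective on linear terms.*

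*Proof.* It is surjective by induction on the weight, and the two algebras have the same dimension in each weight. ∎

The second lemma is a graded form of Weinstein's splitting theorem. It is also a classical counterpart of the decoupling of free fields by Goddard and Schwimmer [18].

**Lemma 2.** *Let $\mathcal O$ be a weighted space with a polynomial Poisson bracket that lowers weights by $l$. Let $y_1,\dots,y_{2d}$ be homogeneous functions whose brackets at $o$ are canonical. Then $\mathcal O=\mathcal O'\times\mathbb C^{2d}$ as a weighted Poisson space, where $\mathbb C^{2d}$ has canonical coordinates with the same linear terms as the $y_i$. Every function commuting with all the $y_i$ is a function on $\mathcal O'$.*

*Proof.* Put $\beta=y_1$ and $\gamma=y_2$. The function $\{\beta,\gamma\}$ is homogeneous and equals 1 at $o$, so it equals 1. The derivations $\partial_\gamma=\{\beta,\cdot\}$ and $\partial_\beta=-\{\gamma,\cdot\}$ commute and lower weights. Hence
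$$\Pi=\sum_{i,j\ge0}\frac{(-\beta)^i(-\gamma)^j}{i!\,j!}\,\partial_\beta^i\partial_\gamma^j$$
projects onto their common kernel $B$, and Taylor's formula gives $\mathbb C[\mathcal O]=B\otimes\mathbb C[\beta,\gamma]$. The Poisson algebra $B\cong\mathbb C[\mathcal O]/(\beta,\gamma)$ is again polynomial. For $i>2$, $\Pi y_i$ has the same linear term as $y_i$. A function commuting with all the $y_i$ lies in $B$ and commutes with the $\Pi y_i$. Now repeat the argument in $B$. ∎

In particular, a weighted space with a symplectic form of weight $l$ has global homogeneous Darboux coordinates.

### 3.3. The new modified fields

Let $I\subset M$ be the ideal of polynomials without constant term, and let $\equiv$ denote equality modulo $I^2$. Linearizing (3.1) gives
$$U_{-k}\equiv(-\operatorname{ad}\Lambda)^{-k}\partial_x^{k-1}p,\qquad R_0\equiv C\partial_x^{l-1}p,\qquad p_t\equiv C\partial_x^lp, \tag{3.5}$$
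where $C=(-\operatorname{ad}\Lambda_l)(-\operatorname{ad}\Lambda)^{-l}$ acts on $\mathfrak h$. This operator is diagonalizable, because it is built from commuting semisimple elements. Since $\operatorname{ad}\Lambda$ identifies all the spaces $\mathfrak s_j^\perp$, it is invertible exactly when $\Lambda_l$ is regular. We assume regularity for the rest of this section.

Write the Lax matrix of the $t$-flow as
$$A=R_{\ge0}=\xi+\eta,\qquad \xi=R_{>0},\quad\eta=R_0.$$
The element $\xi$ lies on
$$\mathcal O=\{(e^{\operatorname{ad}\alpha}\Lambda_l)_{>0}:\ \alpha\in\hat{\mathfrak g}_{<0}\}. \tag{3.6}$$
This is a coadjoint orbit of the unipotent group $\exp(\hat{\mathfrak g}_{<0}/\hat{\mathfrak g}_{\le-l})$, and is therefore closed. By Lemma 1, exponentiating a graded complement of the stabilizer gives coordinates on it. Thus $\mathcal O$ is a weighted space with origin $\Lambda_l$, on which $\xi_j$ has weight $l-j$. Its symplectic form
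$$\omega([\alpha,\xi]_{>0},[\alpha',\xi]_{>0})=(\xi|[\alpha,\alpha']) \tag{3.7}$$
has weight $l$.

By regularity, $U_{-1},\dots,U_{1-l}$ are such coordinates. By (3.5), the linear terms of these fields, of $\eta$, and of all their $t$-derivatives form a basis of $I/I^2$. Lemma 1 now gives the following.

**Proposition 1.** *The $nl$ coordinates of $(\xi,\eta)\in\mathcal O\times\mathfrak h$ and their $t$-derivatives freely generate $M$.*

### 3.4. The Hamiltonian structure of the modified fields

Our functionals are integrals over $t$ of differential polynomials, possibly multiplied by test functions. If $\delta\phi=\int\big((\alpha|\delta\xi)+(X|\delta\eta)\big)dt$, we define the Hamiltonian vector field of $\phi$ by
$$\delta_\phi\xi=[\alpha,\xi]_{>0},\qquad\delta_\phi\eta=\partial_tX, \tag{3.8}$$
and put $\{\phi,\psi\}=\delta_\phi\psi$. In Darboux coordinates on $\mathcal O$, this bracket describes $n(l-1)/2$ pairs $\beta\gamma$ and $n$ free currents. A constant form of this kind was guessed in [4, eq. (5.13)].

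**Proposition 2.** *Every flow $\partial_a$ is Hamiltonian for (3.8), with Hamiltonian $\tilde H_a=\int(a|K)\,dt$, and $\tilde H_\Lambda=\tilde H$. No other Hamiltonian operator satisfies (1.2).*

*Proof of existence.* Vary the identity $\partial_t+A=e^{\operatorname{ad}U}(\partial_t+\Lambda_l+K)$ and pair the result with $R^a$. With $\Omega=e^{-U}\delta e^U$, one finds
$$(R^a|\delta A)=(a|\delta K)-\partial_t(a|\Omega).$$
So the gradient of $\tilde H_a$ is $\alpha=R^a_{<0}$, $X=R^a_0$.

By (3.3) and $[R^a,R]=0$, we have $\partial_aA=[R^a_{<0},\xi]_{\ge0}$. Equation (3.3) also gives $\partial_tR^a=[R^a,A]$, whose degree zero part is $\partial_tR^a_0=[R^a_{<0},\xi]_0$. Therefore $\partial_a\xi=[R^a_{<0},\xi]_{>0}$ and $\partial_a\eta=\partial_tR^a_0$, which is (3.8).

Finally, pairing the degree $-1$ part of (3.1) with $\Lambda$ gives $(\Lambda|H)=\frac12(p|p)$. By (3.2), $\tilde h=(\Lambda|K)$.

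*Proof of uniqueness.* We use a non-resonance argument, in the spirit of [19]. Write local brackets as $\lambda$-brackets [20], and let $B(a,b)\in M[\lambda]$ be the difference of two brackets satisfying (1.2). It obeys the Leibniz rules, together with
$$\begin{gathered}B(\partial_ta,b)=-\lambda B(a,b),\qquad B(a,\partial_tb)=(\lambda+\partial_t)B(a,b),\\ \partial_xB(a,b)=B(\partial_xa,b)+B(a,\partial_xb).\end{gathered} \tag{3.9}$$
The last identity holds because a Hamiltonian flow preserves its bracket. We show by induction that $B$ takes values in $I^s[\lambda]$ for every $s\ge1$.

The density $\tilde h$ has weight $l+1$, while the fields $y$ of Proposition 1 have weight at most $l$. Hence $\delta\tilde H/\delta y\in I$. The linear part of (1.2) is then an equation $\mathcal D=\tilde\Theta_0\mathcal H$ between square matrices over $\mathbb C[\partial_t]$. Here $\tilde\Theta_0$ is the constant part of $\tilde\Theta$, $\mathcal H$ is the Hessian of $\tilde H$, and $\mathcal D$ represents $\partial_x$ on $I/I^2$. Since $\partial_x$ is injective there, $\det\mathcal D\neq0$. So $\det\mathcal H\ne0$ and $\tilde\Theta_0$ is determined. This is the case $s=1$.

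Suppose that $B$ takes values in $I^s[\lambda]$. Modulo $I^{s+1}$, it depends only on the linear terms of its arguments. Diagonalize $C$, so that $\partial_tp_i\equiv c_i\partial_x^lp_i$ with $c_i\ne0$. Embed $I^s/I^{s+1}$ in $(I/I^2)^{\otimes s}$. Fix a component $(i_1,\dots,i_s)$, and represent $\partial_x$ on the $s$ factors by variables $k_1,\dots,k_s$. On this component, $\partial_x$ and $\partial_t$ act as multiplication by
$$k=k_1+\dots+k_s,\qquad\kappa=c_{i_1}k_1^l+\dots+c_{i_s}k_s^l.$$

Let $\mathbb K$ be the algebraic closure of $\mathbb C(k_1,\dots,k_s,\lambda)$. For fixed $i,j$, define a linear form on $\mathbb K[X_1,X_2]$ by sending $X_1^aX_2^b$ to the chosen component of $B(\partial_x^ap_i,\partial_x^bp_j)$. By (3.9), it vanishes on the ideal generated by
$$c_iX_1^l+\lambda,\qquad c_jX_2^l-\lambda-\kappa,\qquad X_1+X_2-k.$$
At a common zero, $X_1$ would be transcendental over $\mathbb C(k_1,\dots,k_s)$, because $\lambda$ is. It would also satisfy
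$$c_iX_1^l+c_j(k-X_1)^l=\kappa.$$
This polynomial equation is nontrivial: as $l\ge2$, the coefficient of $X_1$ is $-lc_jk^{l-1}\neq0$. So there is no common zero. By the Nullstellensatz the ideal contains 1, and the linear form vanishes. This completes the induction, and $B=0$. ∎

## 4. The second structure by Hamiltonian reduction

### 4.1. Reduction along a coadjoint orbit

In Sections 4.1 and 4.2 we allow the more general data of [7]. The loop algebra carries two gradations $\mathbf s\preceq\mathbf s_w$. Subscripts refer to $\mathbf s_w$, and $\mathfrak g$ is the reductive subalgebra of $\mathbf s$-degree zero. Define $\mathfrak n$, $\mathfrak b$ and $\pi$ as before. Then $\hat{\mathfrak g}_0\subset\mathfrak g$, and $\mathfrak n\oplus\hat{\mathfrak g}_{\ge0}$ is still a subalgebra. Let $\Lambda_l$ be any element of degree $l>0$ such that
$$\ker(\operatorname{ad}\Lambda_l)\cap\mathfrak n=0. \tag{4.1}$$
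This holds when $\Lambda_l$ is regular semisimple (type I), since its centralizer then has no nonzero nilpotent element. The orbit (3.6) is again a weighted symplectic space.

Consider fields $(\xi,J)\in\mathcal O\times\mathfrak g$, with the product of the orbit bracket and the current algebra. A functional with gradient $(\alpha,X)$ generates
$$\delta\xi=[\alpha,\xi]_{>0},\qquad\delta J=[\partial_t+J,X]. \tag{4.2}$$
Impose the first class constraints
$$J_{>0}=\pi\xi. \tag{4.3}$$
The constraint surface is $Z=\mathcal O\times\mathfrak b$. We label its points by $A=\xi+J_{\le0}$, so that $J=\pi A$. The constraint $\int(\nu|J-\xi)\,dt$, with $\nu\in\mathfrak n$, generates the gauge transformation $\delta A=[\partial_t+A,\nu]$. Let $F$ be the Poisson algebra of gauge invariant differential polynomials on $Z$.

If functionals are extended off $Z$ as functionals of $J+\xi-\pi\xi$, then (4.2) gives the second bracket of [7], in the form written in [13, eq. (2.12)]. In type I, the condition $\xi\in\mathcal O$ sets the central fields of that bracket to zero, as is done in [14]. Thus $F$ is the deformed W algebra of [13,14].

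Put $f=\pi\Lambda_l\in\mathfrak g_l$, and complete it to an sl(2) triple with opposite element $\bar f\in\mathfrak g_{-l}$. If $f=0$, take $\bar f=0$. Let $\mathfrak g^f$ and $\mathfrak k$ be the centralizers of $f$ and $\bar f$ in $\mathfrak g$. Then
$$\mathfrak g=[f,\mathfrak g]\oplus\mathfrak k=\mathfrak g^f\oplus[\bar f,\mathfrak g],\qquad\mathfrak k^\perp=[\bar f,\mathfrak g],$$
and $\mathfrak k_j$ is dual to $\mathfrak g^f_{-j}$.

The algebra $W(\mathfrak g,f)$ is the Dirac reduction of the current algebra to $S=f+\mathfrak k$ [5]. Explicitly, given a functional $\phi$ on $S$, choose a $\mathfrak g$-valued $X_\phi$ such that
$$\delta\phi=\int(X_\phi|\delta J)\,dt\quad\text{for }\delta J\in\mathfrak k,\qquad[\partial_t+J,X_\phi]\in\mathfrak k. \tag{4.4}$$
Then, independently of the choices,
$$\{\phi,\psi\}=\int(X_\psi|[\partial_t+J,X_\phi])\,dt. \tag{4.5}$$

### 4.2. Decoupling the free fields

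**Theorem 2.** *Under the condition (4.1), there is a weight-preserving isomorphism of differential Poisson algebras*
$$F\cong W(\mathfrak g,f)\otimes(\beta\gamma)^{\otimes d},\qquad2d=\dim\mathcal O+\dim\mathfrak g_0-\dim\mathfrak g^f.$$

*Proof.* **Step 1: linear algebra.** For $\nu\in\mathfrak g_{\le-l}$, the commutator $[\Lambda_l,\nu]$ lies in $\mathfrak b$, so it equals $[f,\nu]$. By (4.1), $\operatorname{ad}f$ is injective on $\mathfrak g_{\le-l}$. Hence
$$\mathfrak k_{\ge l}=0,\qquad\mathfrak b=[\Lambda_l,\mathfrak g_{\le-l}]\oplus\mathfrak k_{\le0}. \tag{4.6}$$

Let $\mathfrak u=\bigoplus_{-l<j<0}\mathfrak g_j$ be the rest of $\mathfrak n$. As in [13], split it into
$$\mathfrak u'=\mathfrak u\cap\mathfrak g^f,\qquad\mathfrak u''=\mathfrak u\cap[\bar f,\mathfrak g].$$
The space $\mathfrak u'$ is dual to $\mathfrak k_{>0}$.

Let $\mathcal T$ be the tangent space of $\mathcal O$ at the origin. The map $\iota:\mathfrak u\to\mathcal T$, $\iota\nu=[\nu,\Lambda_l]$, is injective by (4.1). By (3.7),
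$$\omega(\iota\nu,\tau)=(\nu|\pi\tau),\qquad\omega(\iota\nu_1,\iota\nu_2)=(f|[\nu_1,\nu_2]). \tag{4.7}$$
The form $(f|[\cdot,\cdot])$ on $\mathfrak g$ has kernel $\mathfrak g^f$, and pairs degree $-j$ with degree $j-l$. So $\iota\mathfrak u''$ is symplectic, while $\iota\mathfrak u'$ is isotropic and orthogonal to it. We can therefore choose a graded orthogonal decomposition
$$\mathcal T=\iota\mathfrak u''\ \perp\ (\iota\mathfrak u'\oplus\mathcal T_1)\ \perp\ \mathcal T_2, \tag{4.8}$$
in which $\mathcal T_1$ is isotropic and dual to $\iota\mathfrak u'$, and $\mathcal T_2$ is symplectic. Put $2d=\dim\mathcal T_2$.

**Step 2: the free fields.** The ideal $\mathfrak g_{\le-l}$ of $\mathfrak n$ acts trivially on $\mathcal O$. Let $\bar G=\exp(\mathfrak n/\mathfrak g_{\le-l})$. Choose a weighted coordinate subspace $\mathcal O_0\subset\mathcal O$ tangent to $\mathcal T_1\oplus\mathcal T_2$. By Lemma 1, the action map $\bar G\times\mathcal O_0\to\mathcal O$ is an isomorphism.

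The linear forms $\omega(\tau,\cdot)$ with $\tau\in\mathcal T_2$ vanish on $\iota\mathfrak u$. For $\tau$ in a homogeneous symplectic basis, they are therefore the linear terms of homogeneous $\bar G$-invariant functions. Invariant functions commute with the components of $\pi\xi$, which generate the action. Lemma 2 now gives
$$\mathcal O=\mathcal O'\times\mathbb C^{2d},$$
where $\mathcal O'$ is tangent to $\iota\mathfrak u\oplus\mathcal T_1$ and $\pi\xi$ depends only on the first factor.

The second factor does not enter the constraints (4.3). Hence $F=F'\otimes(\beta\gamma)^{\otimes d}$, where $F'$ is the algebra of invariants on $Z'=\mathcal O'\times\mathfrak b$.

**Step 3: an isotropic gauge.** Let $\mathcal O''\subset\mathcal O'$ be defined by $(\nu|\xi)=0$ for all $\nu\in\mathfrak u''$. Equivalently, $\pi\xi\in f+\mathfrak k_{>0}$. By (4.7) and Lemma 1, $\mathcal O''$ is a weighted space tangent to $\iota\mathfrak u'\oplus\mathcal T_1$.

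The determinant of $\omega$ on $\mathcal O''$ is a homogeneous polynomial that is nonzero at the origin, so it is constant. Thus $\mathcal O''$ is symplectic, with a polynomial bracket. Lemma 2 gives Darboux coordinates adapted to the two Lagrangian subspaces $\iota\mathfrak u'$ and $\mathcal T_1$. Setting half of them to zero, we obtain a weighted subspace $\Sigma\subset\mathcal O''$, tangent to $\mathcal T_1$, such that
$$\omega|_\Sigma=0. \tag{4.9}$$

By (4.7), $\pi:\mathcal T_1\to\mathfrak k_{>0}$ is bijective, since both spaces are dual to $\mathfrak u'$. By Lemma 1, $\pi:\Sigma\to f+\mathfrak k_{>0}$ is an isomorphism. So the current $J$ identifies
$$Z_0=\Sigma\times\mathfrak k_{\le0}\subset Z'$$
with $S$.

Now consider the map $(g,A_0)\mapsto g^{-1}A_0g+g^{-1}\partial_tg$, for $g\in\exp\mathfrak n$ and $A_0\in Z_0$. It preserves weights if the degree $-j$ part of $\log g$ is given weight $j$. Its linear part is
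$$(\nu,\delta A_0)\mapsto\delta A_0+[\Lambda_l,\nu]+\partial_t\nu.$$
Without the last term, this is bijective onto the tangent space of $Z'$, by (4.6) and (4.8). The last term is triangular with respect to the number of derivatives, so it does not affect bijectivity. By Lemma 1, the map is an invertible differential polynomial change of fields. Hence $F'$ is freely generated by the coordinates of $Z_0\cong S$ and their derivatives. Counting fields gives the stated value of $d$.

**Step 4: the bracket.** Let $\phi$ be an invariant functional on $Z'$, and let $(\alpha,X)$ be the gradient of an extension at a configuration in $Z_0$. The vector field (4.2) is tangent to $Z'$. Replacing $(\alpha,X)$ by $(\alpha-\nu,X+\nu)$ adds a gauge transformation to it, and does not change $\delta\phi$ along $Z'$. By Step 3, we can choose $\nu$ so that the vector field is tangent to $Z_0$. Then $[\alpha,\xi]_{>0}$ is tangent to $\Sigma$, and $[\partial_t+J,X]\in\mathfrak k$.

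For any variation $(\delta\xi,\delta J)$ tangent to $Z_0$, equations (3.7) and (4.9) give
$$(\alpha|\delta\xi)=\omega([\alpha,\xi]_{>0},\delta\xi)=0.$$
Thus $\delta\phi=\int(X|\delta J)\,dt$ on $Z_0$, and $X$ satisfies both conditions in (4.4). The bracket $\{\phi,\psi\}$ is the derivative of $\psi$ along $\delta J=[\partial_t+J,X]$, which is (4.5). Therefore $F'\cong W(\mathfrak g,f)$. ∎

### 4.3. Comparison with the interchanged hierarchy

We return to the setting of Section 3.

**Theorem 3.** *Consider the Drinfeld–Sokolov hierarchy of any affine algebra and any vertex, and let $\Lambda_l$ be regular. Then $V$ is closed under the bracket (3.8), the Hamiltonians $\tilde H_a$ have densities in $V$, and*
$$V\cong W(\mathfrak g,\pi\Lambda_l)\otimes(\beta\gamma)^{\otimes d},\qquad2d=nl-\dim\mathfrak g^{\pi\Lambda_l}. \tag{4.10}$$

*Proof.* By Proposition 1, restricting invariants from $\mathcal O\times\mathfrak b$ to $\mathcal O\times\mathfrak h$ defines a homomorphism $F\to M$. In view of Theorem 2, it suffices to show that it is a Poisson isomorphism onto $V$.

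*The map is Poisson.* Extend invariant functionals off $Z$ so that they do not depend on $J_{>0}$. Their gradients $X$ then lie in $\mathfrak g_{\ge0}$. Where $J_{<0}=0$, we have
$$(X_\psi|[\partial_t+J,X_\phi])=\big((X_\psi)_0\big|\partial_t(X_\phi)_0\big).$$
So the bracket of (4.2) restricts to that of (3.8).

*The map is injective.* For any formal power series $A(t)$ in $Z$, the differential equation
$$g^{-1}\partial_tg=-(g^{-1}Jg)_{<0}$$
has a formal solution in $\exp\mathfrak n$. This solution transforms $A$ into $\mathcal O\times\mathfrak h$. An invariant vanishing there thus vanishes identically.

*The image lies in $V$.* Dress $\partial_x+\Lambda+u$ as in (3.1), by an element $U'$ with entries in $V$. With $g$ as in (3.4), uniqueness of dressing gives $g^{-1}e^U=e^{U'}e^\sigma$ for some $\sigma\in\mathfrak s_{<0}$. So $R'=g^{-1}Rg$ has entries in $V$. Write
$$g^{-1}(\partial_t+A)g=\partial_t+A',\qquad A'=R'_{\ge0}+\nu,\quad\nu\in\mathfrak n.$$
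The zero curvature equation becomes
$$u_t-[\Lambda,\nu]=[\partial_x+\Lambda+u,R'_{\ge0}]+\nu_x+[u,\nu].$$
Recall that $\mathfrak b=\mathfrak c\oplus[\Lambda,\mathfrak n]$ and that $\operatorname{ad}\Lambda$ is injective on $\mathfrak n$. The degree $-j$ part of this equation therefore determines $(u_t)_{-j}$ and $\nu_{-j-1}$ from elements of $V$ and from $\nu_{-1},\dots,\nu_{-j}$.

By induction, $V$ is stable under $\partial_t$ and $A'$ has entries in $V$. An invariant takes the same value on $A$ and $A'$, so its restriction lies in $V$. Moreover,
$$\partial_t+A'=e^{\operatorname{ad}U'}(\partial_t+\Lambda_l+K-\partial_t\sigma),$$
so $\tilde H_a$ has the density $(a|K-\partial_t\sigma)\in V$.

*The image is all of $V$.* Put $[j]=1+q+\dots+q^{j-1}$, and count a field of weight $w$ by $q^w$. Decomposing $\mathfrak g$ under its principal sl(2) gives
$$\sum_{j>0}q^j\dim\mathfrak g_{-j}=\sum_iq[\mu_i].$$
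The coordinates of $Z$ are counted by $nq[l]+q^l\sum_iq[\mu_i]$, and the gauge parameters by $\sum_iq[\mu_i]$. By Steps 2 and 3 above, the free generators of $F$ are counted by the difference,
$$\chi(q)=[l]\sum_iq^{\mu_i+1}. \tag{4.11}$$
Including $t$-derivatives divides this by $1-q^l$, and gives $\sum_iq^{\mu_i+1}/(1-q)$. This also counts the $u_i$ and their $x$-derivatives. So $F$ and $V$ have the same dimension in each weight, and the injection $F\to V$ is onto. ∎

## 5. General structure of the interchanged algebras

### 5.1. Spin content and the conjecture

By (4.11), the generators of $V$ have spins $(\mu_i+1+k)/l$ with $0\le k<l$. For sl($N$) this is the spectrum proposed in [4], with $\chi=q^2[N-1][l]$. We compare it with the spectrum of $W_N^{(l)}$.

The matrix $f=\pi\Lambda^l$ sends the basis vector $|i\rangle$ to $|i-l\rangle$. Its Jordan chains are $|a\rangle,|a+l\rangle,\dots,|\tau_a\rangle$, for $1\le a\le l$. The length $n_a$ is $m+1$ for $a\le r$ and $m$ for $a>r$; empty chains are allowed. The numbers $\tau_a=a+(n_a-1)l$ run through $N-l+1,\dots,N$.

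A basis of the centralizer of $f$ in gl($N$) consists of the maps from chain $b$ to chain $a$ determined by
$$|\tau_b\rangle\mapsto|a+sl\rangle,\qquad0\le s<\min(n_a,n_b).$$
The corresponding coordinate on $S$ has weight $l+\tau_b-a-sl$. For fixed $a,b$, the lowest of these weights is $l+b-a$, except that it is $2l+b-a$ when $b\le r<a$. Summing the geometric progressions and removing the trace gives
$$\chi_W=\frac{q[l]^2-(1-q^l)\,q[r][l-r]-q^{N+1}[l]^2}{1-q^l}-q^l=q[l][N]-q[r][l-r]-q^l.$$
The free fields are therefore counted by
$$\chi-\chi_W=q\big([r][l-r]-[l-1]\big)=q^2[r-1][l-r-1]. \tag{5.1}$$
Together with Propositions 1 and 2 and Theorem 3, this proves the coprime part of Theorem 1.

If $d>0$, then $V$ is not the W algebra of any sl(2) embedding. Indeed, setting all $t$-derivatives to zero gives the Poisson variety $S\times\mathbb C^{2d}$, whose Poisson tensor vanishes nowhere. For a W algebra the tensor vanishes at $J=f$, by (4.4), (4.5) and $\mathfrak k\cap[f,\mathfrak g]=0$.

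**Corollary.** *For coprime $N$ and $l$, the second Hamiltonian structure of the interchanged hierarchy is $W_N^{(l)}$ if and only if $N\equiv\pm1\pmod l$.*

The condition is automatic for $l=2,3,4,6$ and for $l=N-1$, which explains the earlier examples. For $(4,3)$ one finds $\chi_W=q^2+2q^3+3q^4+2q^5+q^6$, the nine fields of [4].

The smallest counterexample with $l<N$ is $(7,5)$. There $V$ has 30 generators, while $W_7^{(5)}$, of Jordan type $(2,2,1,1,1)$, has 28. The extra fields have spins $\frac25$ and $\frac35$. The first is a multiple of the coefficient $u_2$ of $L$, which is the only field of its weight.

Theorem 3 gives further examples. Take an untwisted algebra with its standard vertex, and let $h$ and $h^\vee$ be the Coxeter and dual Coxeter numbers, so that $\dim\mathfrak g=n(h+1)$.

- For $l=h-1$, $f$ is a highest root vector, whose orbit has dimension $2h^\vee-2$. One obtains the minimal W algebra with $h^\vee-n-1$ pairs.
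- For $l>h$ coprime to $h$, one has $f=0$. One obtains the current algebra with $n(l-h-1)/2$ pairs. For $l=h+1$ it is exactly the current algebra.

### 5.2. The energy-momentum tensor

The conformal symmetry of the second bracket was found in [7]. We can now give its generator, in the generality of Theorem 2.

Let $\rho\in\mathfrak g_0$ be such that $\operatorname{ad}\rho$ defines the grading of $\mathfrak g$. Let $(\beta_a,\gamma_a)$ be homogeneous Darboux coordinates on the whole of $\mathcal O$, with spins $(\Delta_a,1-\Delta_a)$. With a prime denoting $\partial_t$, put
$$T=\tfrac12(J|J)-\tfrac1l(\rho|J')+\sum_a\big(\Delta_a\beta_a\gamma_a'-(1-\Delta_a)\gamma_a\beta_a'\big). \tag{5.2}$$
Under the flow of $\int\epsilon T\,dt$, each $\beta_a$ and $\gamma_a$ transforms as a primary field. The same then holds for every homogeneous polynomial on $\mathcal O$. Together with (4.2), this gives
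$$\delta\xi_j=\epsilon\xi_j'+\Big(1-\frac jl\Big)\epsilon'\xi_j,\qquad\delta J_j=\epsilon J_j'+\Big(1-\frac jl\Big)\epsilon'J_j+\delta_{j0}\,\frac{\epsilon''}{l}\,\rho.$$
These transformations preserve the constraints (4.3). Hence $T$ is gauge invariant and belongs to $F$. Substitution in (5.2) gives
$$\delta T=\epsilon T'+2\epsilon'T-\frac{(\rho|\rho)}{l^2}\,\epsilon'''. \tag{5.3}$$
For sl($N$), the central coefficient is $(N^3-N)/12l^2$. After reversing the signs of both $T$ and the bracket, this is the value inferred from examples in [4]. In particular, the interchanged algebra is conformal for every $l$ coprime to $N$, including $l>N$.

### 5.3. The non-coprime case

Suppose that $\Lambda_l$ is not regular. Then $C$ is singular. By (3.5), $\partial_t$ has an infinite-dimensional cokernel on $I/I^2$. So $I/I^2$ is not a finitely generated $\mathbb C[\partial_t]$-module, and $M$ is not generated by finitely many fields and their $t$-derivatives.

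For $V$, expand $p$ along the irreducible components of $\mathfrak g$ under the principal sl(2). A linearized gauge transformation replaces $[\Lambda,\nu]$ by $-\nu_x$. Applying this $\mu_i$ times in the $i$-th component gives, with suitable normalizations,
$$u_i\equiv(-\partial_x)^{\mu_i}p_i.$$
The linear terms of elements of $V$ thus have finite codimension in $I/I^2$. If $V$ were finitely generated with respect to $\partial_t$, the module $I/I^2$ would be too, which is impossible.

For sl($N$), this covers every $l$ that has a common factor with $N$ and is not a multiple of $N$. For multiples of $N$, the flow is zero and the statement is immediate. This completes the proof of Theorem 1, and confirms the obstruction that was found in [4] for $l=2$ and expected there in general.

## 6. Conclusions

The interchange of $x$ and $t$ in a Drinfeld–Sokolov hierarchy gives a finite polynomial evolution system exactly when the generator of the flow is regular. The prescription of [2,4] then has a unique outcome: the W algebra of the nilpotent element $\pi\Lambda_l$, tensored with a known number of $\beta\gamma$ pairs. For sl($N$), the pairs are absent exactly when $l$ divides $N\pm1$. The same arithmetic condition governs the rigidity of Coxeter connections of slope $l/N$ with unipotent monodromy [21]; our proofs do not use this fact.

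Theorem 2 and Section 5.2 also answer the two questions of [14] for all hierarchies of type I, once the central fields are set to zero. An energy-momentum tensor always exists, and a polynomial change of fields removes the deformation, leaving a W algebra and free fields.

Our changes of fields are given by finite recursions rather than closed formulas. For non-coprime $N$ and $l$, we have excluded a finite polynomial evolution form. A Hamiltonian description of those cases as constrained systems remains open.
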